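\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vN}{\mathbf N}
\newcommand{\vphi}{\boldsymbol\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\prst}{\mathbb P}
\newcommand{\mf}{\mathfrak F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\dH}{\,\mathrm d\mathcal H^2}
\newcommand{\Ov}{\overline}
\DeclareMathOperator{\Div}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
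\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title[A cooling threshold for stochastically forced fluids]{A cooling threshold for stationary solutions of the stochastic Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a compressible, viscous and heat-conducting fluid which is stirred by a random force and exchanges heat with the wall of its container. We prove that stationary martingale solutions exist whenever the rate at which the wall removes heat from a very hot fluid exceeds the power of the noise. For noise of constant intensity and a strictly increasing cooling law this condition is also necessary. It always holds for Newton or Stefan--Boltzmann cooling, even through an arbitrarily small part of the wall. Under the same condition every solution is ultimately bounded and generates a stationary one, the energy of every stationary solution has a stretched exponential moment, and ergodic stationary solutions exist.
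\end{abstract}

\subjclass[2020]{60H15, 35R60, 76N10, 35Q35}
\keywords{Compressible fluids, stochastic Navier--Stokes--Fourier system, stationary solution, Lyapunov functional}
\maketitle

\section{Introduction}

A random force feeds energy into a fluid at a positive mean rate. In the incompressible and isentropic models this energy disappears through viscous dissipation, and \emph{stationary solutions}, whose law is invariant under time shifts, were constructed in \cite{FG} and \cite{BFHM}. In a heat-conducting fluid viscosity only turns the energy into heat. A statistical equilibrium then depends on whether enough heat escapes through the boundary. The purpose of this paper is to determine how much is enough.

Let $Q\subset\R^3$ be a bounded domain of class $C^{2+\nu}$. The density $\vr$, the temperature $\vt$ and the velocity $\vu$ solve
\begin{subequations}\label{nsf}
\begin{align}
\dd\vr+\Div(\vr\vu)\dt&=0,\\
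\dd(\vr\vu)+[\Div(\vr\vu\otimes\vu)+\nabla p]\dt&=\Div\mathbb S\dt+\vr\F(\vr,\vt,\vu)\,\dd W,\\
\dd(\vr e)+[\Div(\vr e\vu)+\Div\mathbf q]\dt&=[\mathbb S:\nabla\vu-p\Div\vu]\dt,
\end{align}
\end{subequations}
where $W$ is a cylindrical Wiener process and
\[
\mathbb S=\mu(\vt)\Big(\nabla\vu+\nabla\vu^T-\frac23\Div\vu\,\mathbb I\Big)+\eta(\vt)\Div\vu\,\mathbb I,\qquad \mathbf q=-\kappa(\vt)\nabla\vt.
\]
Given an ambient temperature $\Theta_0$ and a transfer coefficient $d\geq0$, we prescribe
\begin{equation}\label{bc}
\vu|_{\partial Q}=0,\qquad \mathbf q\cdot\mathbf n|_{\partial Q}=h(x,\vt):=d(x,\vt)(\vt-\Theta_0(x)),\qquad \int_Q\vr\dx=M_0>0.
\end{equation}

Two extreme cases are known. For an insulated wall, $d=0$, Breit and Feireisl \cite{BF} excluded stationary solutions apart from trivial situations. If $d$ is comparable to $\vt$ on the whole boundary, so that the heat loss is quadratic in the temperature, Breit, Feireisl and Hofmanov\'a \cite{BFH} constructed a stationary solution. They obtain it as a limit of stationary solutions to regularised systems, which gives no information on the long-time behaviour of other solutions of \eqref{nsf}. In the stochastic setting such information is available for the barotropic system with a hard sphere pressure \cite{BFH2}, where the density is bounded a priori. For the deterministic system, time-periodic solutions were found in \cite{FMNP} and, with radiation on the boundary, in \cite{AP}. Bounded absorbing sets under Dirichlet conditions for $\vt$ were obtained in \cite{FK} for a hard sphere pressure and in \cite{FS} for potential forces.

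We compare two numbers, the \emph{cooling capacity} of the wall and the \emph{power} of the noise at high temperatures:
\begin{equation}\label{CP}
\begin{aligned}
\mathcal C&=\int_{\partial Q}h_\infty\dH\in[0,\infty],& h_\infty(x)&=\liminf_{\vt\to\infty}h(x,\vt),\\
\mathcal P&=\lim_{L\to\infty}\mathcal P_L,& \mathcal P_L&=\frac{M_0}2\sup_{x,\,\vr,\,\vu,\ \vt\geq L}|\F(x,\vr,\vt,\vu)|^2.
\end{aligned}
\end{equation}
Our main result, Theorem \ref{T1}, yields stationary solutions as soon as $\mathcal C>\mathcal P$. The heat loss need not grow at all, and most of the wall may be insulated. Moreover, \emph{every} martingale solution is then ultimately bounded and its time averages accumulate at stationary solutions. This needs neither a hard sphere pressure nor moments of the initial energy, and to our knowledge it is new also for the boundary condition of \cite{BFH}. Theorem \ref{T2} shows that the condition is sharp.

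The proof rests on a Lyapunov functional for the unregularised system. As in \cite{BFH2} we correct an energy functional by a term involving the Bogovskii operator. Since the density is unbounded, the errors created by this term are not controlled by the dissipation. We therefore multiply it by a negative power of the total energy, see \eqref{V}. The resulting drift is strongly negative at high energies unless the fluid is almost uniformly hot, and in that regime it is asymptotically at most $\mathcal P-\mathcal C$.

The second ingredient is asymptotic compactness. We observe that the stochastic forces are precompact in $W^{-1,2}$ with respect to time and space, so the deterministic compactness method of \cite{Li,FNP,FN} can be run path by path. Density oscillations are removed by the damping mechanism of Feireisl and Petzeltov\'a \cite{FP}, also used in \cite{BFH2,FS}, which we adapt to trajectories with slowly growing energy. The theorem of \cite{BFH} is used only to supply solutions for approximate cooling laws.

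Section \ref{sec:frame} contains the precise statements. The two ingredients are established in Sections \ref{sec:est} and \ref{sec:lim} and combined in Section \ref{sec:stat}.

\section{Mathematical framework and the main results}\label{sec:frame}

\subsection{Stochastic forcing}
We write $W=\sum_k\beta_ke_k$ with independent Brownian motions $\beta_k$ and an orthonormal basis $(e_k)$ of a Hilbert space $\mathfrak U$. The paths of $W$ are continuous in a Hilbert space $\mathfrak U_0$ into which $\mathfrak U$ has a Hilbert--Schmidt embedding. As in \cite{BFH}, the functions $\mathbf F_k=\F e_k\in C^1(\Ov Q\times[0,\infty)^2\times\R^3;\R^3)$ obey
\begin{equation}\label{noise}
\|\mathbf F_k\|_{L^\infty}+\|\nabla_{x,\vr,\vt,\vu}\mathbf F_k\|_{L^\infty}\leq f_k,\qquad\sum_kf_k^2<\infty.
\end{equation}
We call $|\F|^2=\sum_k|\mathbf F_k|^2$ the \emph{intensity} of the noise. It is constant, for instance, for spatially homogeneous additive noise.

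\subsection{Constitutive assumptions}
The fluid is that of \cite{FN,BFH}. With $Z=\vr\vt^{-3/2}$ and $a>0$, its pressure, internal energy and entropy are
\begin{equation}\label{eos}
p=p_M+\frac a3\vt^4,\quad p_M=\vt^{5/2}P(Z),\quad \vr e=\frac32p_M+a\vt^4,\quad \vr s=\vr S(Z)+\frac{4a}3\vt^3.
\end{equation}
Here $P\in C^1[0,\infty)\cap C^2(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{equation}
0<-ZS'(Z)=\frac32\,\frac{\frac53P(Z)-ZP'(Z)}Z\leq c,\quad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=p_\infty>0,\quad\lim_{Z\to\infty}S(Z)=0.
\end{equation}
The coefficients $\mu,\eta,\kappa$ are in $C^1[0,\infty)$, the derivatives $\mu',\eta'$ are bounded, and
\begin{equation}\label{transp}
c^{-1}\leq\frac{\mu(\vt)}{1+\vt}\leq c,\qquad 0\leq\frac{\eta(\vt)}{1+\vt}\leq c,\qquad c^{-1}\leq\frac{\kappa(\vt)}{1+\vt^3}\leq c.
\end{equation}
Thus $P(Z)Z^{-5/3}$ is decreasing, $P'(Z)\geq c^{-1}Z^{2/3}$ and $0\leq ZS(Z)\leq c(1+Z)$. Consequently,
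\begin{equation}\label{thermo}
\begin{gathered}
p_\infty\vr^{5/3}\leq p_M\leq c(\vr^{5/3}+\vr\vt),\qquad\partial_\vr p_M\geq c^{-1}\vr^{2/3},\qquad0\leq\partial_\vt p_M\leq c\vr,\\
0\leq\vr S(Z)\leq c(\vr+\vt^{3/2}).
\end{gathered}
\end{equation}
The functions $p_M$ and $\vr S(Z)$ extend continuously to $(\vr,\vt)\in[0,\infty)^2$. The latter is non-decreasing in $\vt$ and vanishes at $\vt=0$.

\subsection{The cooling law}
Let $0<\Theta_0\in L^2(\partial Q)$, and let $d:\partial Q\times(0,\infty)\to[0,\infty)$ be measurable in $x$ and continuous in $\vt$. We assume that there are $\Ov h>0$ and non-negative functions $\ell_r\in L^1(\partial Q)$, $r>0$, with
\begin{equation}\label{B1}
h(x,\vt)\leq\Ov h(\vt+\vt^4)\quad\text{for }\vt>0,\qquad h(x,\vt)\geq-\ell_r(x)\quad\text{for }\vt\geq r.
\end{equation}
We also assume that there are $\underline d\in(0,1]$ and $\Gamma\subset\partial Q$ with $\mathcal H^2(\Gamma)>0$ such that
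\begin{equation}\label{B2}
d(x,\vt)\geq\underline d\,\vt\quad\text{for }x\in\Gamma,\ 0<\vt\leq\underline d.
\end{equation}
The last condition concerns only low temperatures and serves to keep $\vt$ positive.

\subsection{Martingale \& stationary solutions}
Let $\sigma=\vt^{-1}\mathbb S:\nabla\vu+\kappa(\vt)\vt^{-2}|\nabla\vt|^2$ and
\[
E=\int_Q\Big(\frac12\vr|\vu|^2+\vr e\Big)\dx,\quad\Sigma=\int_Q\vr s\dx,\quad\cD=\int_Q\sigma\dx,\quad\Pi=\frac12\int_Q\vr|\F|^2\dx.
\]
We write $\|\cdot\|_q$ for the norm in $L^q(Q)$ and $\langle\cdot\rangle$ for the mean value over $Q$. By \eqref{transp}, \eqref{thermo} and the inequalities of Jensen and Korn,
\begin{equation}\label{basic}
E\geq c^{-1},\qquad0\leq\Sigma\leq cE^{3/4},\qquad\|\vu\|_{W^{1,2}}^2+\|\nabla\vt^{3/2}\|_2^2+\|\nabla\log\vt\|_2^2\leq c\cD.
\end{equation}
In particular, the trace of $\vt$ is positive a.e. whenever $\cD<\infty$. We extend $\vr$ and $\vu$ by zero outside $Q$ and put
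\begin{equation}\label{NM}
\vN(t)=\int_0^t\vr\F\,\dd W,\qquad M(t)=\int_0^t\Big(\int_Q\vr\F\cdot\vu\dx\Big)\dd W.
\end{equation}
The first integral takes values in the Hilbert space $W^{-1/3,2}(\R^3)\supset L^{5/3}(\R^3)$.

\begin{Definition}\label{def}
A \emph{martingale solution} of \eqref{nsf}--\eqref{bc} consists of a stochastic basis $(\Omega,\mf,(\mf_t),\prst)$ satisfying the usual conditions, a cylindrical $(\mf_t)$-Wiener process $W$, and progressively measurable $\vr\geq0$, $\vt>0$, $\vu$ with the following properties $\prst$-a.s.
\begin{enumerate}
\item The total mass is $M_0$. On bounded intervals $I\subset[0,\infty)$ we have $\vt\in L^2(I;W^{1,2}(Q))$, $\vu\in L^2(I;W^{1,2}_0(Q))$, $E\in L^\infty(I)$, $\cD\in L^1(I)$ and $h,\,h/\vt\in L^1(I\times\partial Q)$.
\item For $b(z)=z$, and for all $b\in C^1[0,\infty)$ such that $b'$ has compact support,
\begin{equation}\label{ren}
\partial_tb(\vr)+\Div(b(\vr)\vu)=(b(\vr)-\vr b'(\vr))\Div\vu
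\end{equation}
in the sense of distributions on $(0,\infty)\times\R^3$.
\item In the sense of distributions on $(0,\infty)\times Q$,
\begin{equation}\label{mom}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p=\Div\mathbb S+\partial_t\vN.
\end{equation}
\item For all $0\leq\psi\in C_c^\infty((0,\infty)\times\R^3)$,
\begin{equation}\label{ent}
-\iint\Big[\vr s\,\partial_t\psi+\Big(\vr s\vu+\frac{\mathbf q}\vt\Big)\cdot\nabla\psi\Big]\dx\dt\geq\iint\sigma\psi\dx\dt-\int_0^\infty\!\!\int_{\partial Q}\frac h\vt\,\psi\dH\dt.
\end{equation}
\item In the sense of distributions on $(0,\infty)$,
\begin{equation}\label{en}
\partial_tE=\Pi-\int_{\partial Q}h\dH+\partial_tM.
\end{equation}
\end{enumerate}
\end{Definition}

This is the notion of \cite{BFH}, with the continuity equation understood in the renormalised sense as in \cite{FN,BFH2}. We use the usual representatives: $\vr$ is continuous in $L^1(Q)$, $\vr\vu$ is weakly continuous in $L^{5/4}(Q)$, $E$ is continuous and $\Sigma$ is c\`adl\`ag.

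We regard $z=[\vr,\vt,\vu,W]$ as a random element of the Polish space $\mathcal T$ whose topology is that of convergence in
\[
L^{5/3}((0,T)\times Q)\times L^4((0,T)\times Q)\times W^{-1,2}((0,T)\times Q)\times C([0,T];\mathfrak U_0)\quad\text{for all }T>0.
\]
The shifts $\cS_\tau z=[\vr(\cdot+\tau),\vt(\cdot+\tau),\vu(\cdot+\tau),W(\cdot+\tau)-W(\tau)]$, $\tau\geq0$, are continuous on $\mathcal T$.

\begin{Definition}
A martingale solution $z$ is \emph{stationary} if the law $\mathcal L(\cS_\tau z)$ does not depend on $\tau\geq0$. It is \emph{ergodic} if, in addition, $\prst(z\in B)\in\{0,1\}$ for every shift invariant Borel set $B\subset\mathcal T$.
\end{Definition}

By the Lusin--Souslin theorem, stationarity in $\mathcal T$ is equivalent to stationarity in the Sobolev spaces used in \cite{BFH}. We quote the following result, \cite[Theorem 2.1]{BFH}.

\begin{TheoremA}
Assume \eqref{noise}--\eqref{transp}, $0<\Theta_0\in L^2(\partial Q)$, and $c^{-1}\vt\leq d(x,\vt)\leq c\vt$ for all $x,\vt$. Then there is a stationary martingale solution.
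\end{TheoremA}

The definition in \cite{BFH} does not list the renormalised equation, but the solution constructed there satisfies it. Indeed, it is the limit of renormalised solutions of a system with artificial pressure \cite[Corollary 4.1 and Section 4.2]{BFH}. In this limit the densities converge strongly and the velocities weakly in $L^2_{\rm loc}(W^{1,2}_0)$, which preserves \eqref{ren}. The integrability in (a) follows from the energy and entropy balances.

Our main results read as follows.

\begin{Theorem}\label{T1}
Assume \eqref{noise}--\eqref{transp}, \eqref{B1}, \eqref{B2} and
\[
\mathcal C>\mathcal P.
\]
\begin{enumerate}
\item Problem \eqref{nsf}--\eqref{bc} has a stationary martingale solution. The laws of all stationary solutions form a convex and narrowly compact set, whose extreme points are ergodic.
\item There are $\alpha,c>0$, depending only on the data, such that every martingale solution satisfies
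\begin{equation}\label{main}
\E\Big[e^{\alpha\sqrt{E(t)}}\,\Big|\,\mf_0\Big]\leq c\Big(1+e^{\sqrt{E(0)}-\alpha\sqrt t}\Big),\qquad t\geq0.
\end{equation}
Every stationary solution satisfies $\E\,e^{\alpha\sqrt{E(t)}}\leq c$.
\item Let $z$ be any martingale solution and $T_n\to\infty$. Along a subsequence, $\mathcal L(\cS_{T_n}z)$ converges narrowly to the law of a martingale solution, and $T_n^{-1}\int_0^{T_n}\mathcal L(\cS_tz)\dt$ converges narrowly to the law of a stationary one.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T2}
Assume \eqref{noise}--\eqref{transp}, \eqref{B1} and \eqref{B2}. Let $h(x,\vt)\leq h_\infty(x)$ for all $x,\vt$, with strict inequality if $x\in\Gamma$. If $\mathcal C\leq\frac{M_0}2\inf|\F|^2$, there is no stationary martingale solution. In particular, for noise of constant intensity, a stationary martingale solution exists if and only if $\mathcal C>\mathcal P$.
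\end{Theorem}

\begin{Remark}
Let $0\leq k\in L^\infty(\partial Q)$ be non-zero and let $\Theta_0,1/\Theta_0$ be bounded. Newton's law $h=k(\vt-\Theta_0)$ and the Stefan--Boltzmann law $h=k(\vt^4-\Theta_0^4)$ satisfy \eqref{B1} and \eqref{B2} with $\mathcal C=\infty$. Theorem \ref{T1} therefore applies to them for every mass and every noise. For the law $h=k(1/\Theta_0-1/\vt)$ of linear irreversible thermodynamics and noise of constant intensity, stationary solutions exist exactly when
\[
\int_{\partial Q}\frac k{\Theta_0}\dH>\frac{M_0}2|\F|^2.
\]
If $\mathcal C$ is finite and the intensity is not constant, the two theorems leave a gap, which we do not close.
\end{Remark}

\begin{Remark}
The cooling laws of Theorem A also satisfy \eqref{B1} and \eqref{B2} with $\mathcal C=\infty$. In \cite{BFH} only $\Theta_0\in L^1(\partial Q)$ is stated. However, the lower bound for the boundary term in the proof of \cite[Proposition 3.2]{BFH} uses square integrability, so we have made this assumption explicit.
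\end{Remark}

\section{Uniform-in-time estimates}\label{sec:est}

In this section and the next the hypotheses of Theorem \ref{T1} are in force.

\subsection{Approximate cooling laws}
For $n\in\mathbb N$ let
\begin{equation}\label{hn}
d_n=\min\{d,n\vt\}+\vt/n,\qquad h_n=d_n\,(\vt-\Theta_0).
\end{equation}
Theorem A applies to $h_n$, and $h_n(x,\cdot)\to h(x,\cdot)$ locally uniformly in $(0,\infty)$. We have $h_n^+\leq h^++\vt^2$, $h_n^-\leq h^-+\Theta_0^2$ and $d_n\geq\min\{d,\vt\}$. After enlarging $\Ov h$ and $\ell_r$, conditions \eqref{B1} and \eqref{B2} thus hold for $h$ and all $h_n$ with the same data.

For $L\geq4$ put $m_L(x)=\min\{L,\inf_{\vt\geq L}h(x,\vt)\}$ if $\Theta_0(x)\leq L-1$, and $m_L(x)=-\ell_1(x)$ otherwise. Then $m_L\in L^1(\partial Q)$ increases to $h_\infty$ as $L\to\infty$. Moreover, $h_n\geq\min\{h,L\}$ if $\vt\geq L\geq\Theta_0+1$. Since $\mathcal C>\mathcal P$, we can fix $L\geq4$, $m=m_L$ and $\gamma>0$ such that
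\begin{equation}\label{coerc}
h(x,\vt),\ h_n(x,\vt)\geq m(x)\quad\text{for }\vt\geq L,\qquad\int_{\partial Q}m\dH\geq\mathcal P_L+2\gamma.
\end{equation}
In the rest of this section the cooling law enters only through \eqref{B1} and \eqref{coerc}. \emph{All estimates therefore hold for $h_n$ as well, uniformly in $n$.}

\subsection{A pressure identity}
Let $\mathcal B$ be the Bogovskii operator composed with subtraction of the mean, so that $\Div\mathcal B[f]=f-\langle f\rangle$. For $1<q<\infty$ it is bounded from $L^q(Q)$ to $W^{1,q}_0(Q)$, and $\|\mathcal B[\Div\mathbf g]\|_q\leq c\|\mathbf g\|_q$ for $\mathbf g\in C_c^\infty(Q)$. The latter bound extends $\mathcal B\Div$ to $L^q(Q)$. On functions of mean zero, $\mathcal B$ is also bounded from $W^{2,2}_0(Q)$ to $W^{3,2}_0(Q)$. See \cite[Chapter III]{Ga}.

\begin{Lemma}\label{Lbog}
Let $b\in C^1[0,\infty)$, with $b'$ compactly supported, satisfy $|b(z)|+|zb'(z)|\leq c_b(1+z)^{1/15}$. For a martingale solution put $\vphi=\mathcal B[b(\vr)]$ and $G=\int_Q\vr\vu\cdot\vphi\dx$. Then
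\begin{gather}
\|\vphi\|_\infty+\|\nabla\vphi\|_{15}\leq c,\qquad\|\partial_t\vphi\|_{30/7}\leq c\cD^{1/2},\qquad|G|\leq cE^{1/2},\label{phi}\\
\dd G=\Big(\int_Qp_M\big(b(\vr)-\langle b(\vr)\rangle\big)\dx+r\Big)\dt+\Big(\int_Q\vr\F\cdot\vphi\dx\Big)\dd W,\label{dG}
\end{gather}
where $|r|\leq cE^{5/8}(1+\cD)$. The constants depend on $b$ only through $c_b$.
\end{Lemma}

\begin{proof}
Let $g=(b(\vr)-\vr b'(\vr))\Div\vu$. Choose cut-off functions $0\leq\zeta_\ep\leq1$ which vanish within distance $2\ep$ of $\partial Q$, equal one beyond distance $3\ep$, and satisfy $|\nabla\zeta_\ep|\leq c/\ep$. With a spatial mollifier $\omega_\ep$ set
\[
\vphi_\ep=\mathcal B\Big[\omega_\ep*(\zeta_\ep b(\vr))-\zeta_\ep\frac{\langle\zeta_\ep b(\vr)\rangle}{\langle\zeta_\ep\rangle}\Big].
\]
By \eqref{ren},
\[
\partial_t(\zeta_\ep b(\vr))=-\Div(\zeta_\ep b(\vr)\vu)+\zeta_\ep g+b(\vr)\vu\cdot\nabla\zeta_\ep.
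\]
Hence $\vphi_\ep$ is adapted and absolutely continuous in $W^{3,2}_0(Q)$. As \eqref{mom} holds in $W^{-3,2}(Q)$, It\^o's product rule applies to $\int_Q\vr\vu\cdot\vphi_\ep\dx$.

The function $b$ is bounded, so $b(\vr)\vu\cdot\nabla\zeta_\ep\to0$ in $L^2_{\rm loc}(L^2)$ by Hardy's inequality. It follows that
\[
\partial_t\vphi_\ep\to\partial_t\vphi=-\mathcal B\Div(b(\vr)\vu)+\mathcal B[g]\quad\text{in }L^2_{\rm loc}(L^6).
\]
Furthermore, $\vphi_\ep(t)\to\vphi(t)$ boundedly in every $W^{1,q}(Q)$, $q<\infty$, and $\Div\vphi_\ep$ is uniformly bounded. We may thus pass to the limit in all terms, including the one with $p\in L^\infty_{\rm loc}(L^1)$. This gives \eqref{dG} with
\[
r=\int_Q\Big(\vr\vu\cdot\partial_t\vphi+\vr\vu\otimes\vu:\nabla\vphi-\mathbb S:\nabla\vphi-\frac a3\nabla\vt^4\cdot\vphi\Big)\dx.
\]

Conservation of mass bounds $b(\vr)$ and $\vr b'(\vr)$ in $L^{15}(Q)$. Therefore $\|b(\vr)\vu\|_{30/7}+\|g\|_{30/17}\leq c\cD^{1/2}$, and \eqref{phi} follows from Sobolev's embedding. The first two terms in $r$ are bounded by
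\[
\|\vr\|_{5/3}\|\vu\|_6\big(\|\partial_t\vphi\|_{30/7}+\|\vu\|_6\|\nabla\vphi\|_{15}\big)\leq cE^{3/5}\cD,
\]
and the third by $cE^{1/4}\cD^{1/2}$. For the last one we use $\|\vt\|_9^3\leq c(\cD+E^{3/4})$ and interpolation:
\[
\|\nabla\vt^4\|_1\leq c\|\vt\|_5^{5/2}\cD^{1/2}\leq c\|\vt\|_4^{8/5}\|\vt\|_9^{9/10}\cD^{1/2}\leq c\big(E^{2/5}\cD^{4/5}+E^{5/8}\cD^{1/2}\big).
\]
Since $E\geq c^{-1}$, the bound for $r$ follows.
\end{proof}

\subsection{The Lyapunov functional}
Let $\Ov\vr=M_0/|Q|$. Fix a smooth function $0\leq b\leq1$ with $b=0$ on $[0,2\Ov\vr]$ and $b=1$ on $[3\Ov\vr,\infty)$. Chebyshev's inequality gives $\langle b(\vr)\rangle\leq\frac12$. Treating the sets $\{\vr\geq3\Ov\vr\}$ and $\{\vr<3\Ov\vr\}$ separately, we infer from \eqref{thermo} that
\begin{equation}\label{plow}
\int_Qp_M\big(b(\vr)-\langle b(\vr)\rangle\big)\dx\geq\frac{p_\infty}2U-cE^{1/4},\qquad U:=\int_Q\vr^{5/3}\dx.
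\end{equation}
With the corresponding $G$ and constants $\Lambda,c_0\geq1$ we define
\begin{equation}\label{V}
V=c_0+E-\Sigma-w(E)G,\qquad w(E)=(\Lambda+E)^{-2/3}.
\end{equation}
Here $E-\Sigma$ is the sum of the kinetic energy and the ballistic free energy of \cite{FN}. The exponent $\frac23$ is chosen larger than $\frac58$, so that $r$ can be absorbed, and smaller than $1$, so that \eqref{plow} remains useful.

\begin{Proposition}\label{Plyap}
There are constants $\Lambda,c_0,E_0,c$ such that every martingale solution satisfies $1+E/2\leq V\leq c+E$ and
\[
\dd V=\mathcal A\dt+\sum_ka_k\,\dd\beta_k-\dd J,
\]
where $J$ is adapted, c\`adl\`ag and non-decreasing, and
\begin{equation}\label{drift}
\mathcal A\leq-\gamma-\tfrac14\cD+c\,\mathbf 1_{\{E\leq E_0\}},\qquad\sum_ka_k^2\leq c\min\big\{V,\sqrt V(1+\cD)\big\}.
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step 1: It\^o's formula.} Spatially constant test functions in \eqref{ent} give
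\begin{equation}\label{dS}
\dd\Sigma=\Big(\cD-\int_{\partial Q}\frac h\vt\dH\Big)\dt+\dd J
\end{equation}
with $J$ as claimed. Put $A=1-w'(E)G$. By \eqref{phi},
\[
|wG|\leq c(\Lambda+E)^{-1/6},\qquad|A-1|\leq c(\Lambda+E)^{-7/6}.
\]
The quadratic variations of $M$ and $G$ have densities at most $cE$ and $c$, respectively. Hence the It\^o corrections in $\dd(w(E)G)$ are also bounded by $c(\Lambda+E)^{-7/6}$. Combining \eqref{en}, \eqref{dG}, \eqref{plow} and \eqref{dS} we obtain the decomposition of $\dd V$ with $a_k=\int_Q\vr\mathbf F_k\cdot(A\vu-w\vphi)\dx$ and
\[
\mathcal A\leq\mathcal A_0-\cD-\frac{p_\infty}2wU+c(\Lambda+E)^{-1/24}(1+\cD),\qquad\mathcal A_0=A\Pi-\int_{\partial Q}h\Big(A-\frac1\vt\Big)\dH.
\]
So far $c$ is independent of $\Lambda$. We fix $\Lambda$ so large that $|wG|\leq1$, $|A-1|\leq\frac12$ and
\begin{equation}\label{A1}
\mathcal A\leq\mathcal A_0+c(\Lambda+E)^{-1/24}-\frac12\cD-\frac{p_\infty}2wU.
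\end{equation}
By \eqref{basic}, the bounds on $V$ hold for large $c_0$. Next, $\sum_ka_k^2\leq c(1+\|\vr\vu\|_1^2)$. We have $\|\vr\vu\|_1^2\leq2M_0E$ and, interpolating between $L^1$ and $L^{5/3}$, also $\|\vr\vu\|_1^2\leq\|\vr\|_{6/5}^2\|\vu\|_6^2\leq cE^{1/2}\cD$. This proves the second inequality in \eqref{drift}.

\emph{Step 2: the boundary term.} By \eqref{B1}, \eqref{coerc} and $\frac12\leq A\leq\frac32$,
\[
-h\Big(A-\frac1\vt\Big)\leq\begin{cases}h^+/\vt\leq2\Ov h&\text{if }\vt\leq\frac12,\\ 2\ell_{1/2}+2\Ov h(L+L^4)&\text{if }\frac12<\vt<L,\\-m\,(A-1/\vt)\leq2|m|&\text{if }\vt\geq L.\end{cases}
\]
Thus the left-hand side is bounded above by a fixed function $0\leq\ell\in L^1(\partial Q)$, and $\mathcal A_0\leq c$. Moreover, \eqref{coerc} gives for every $K\geq L$
\begin{equation}\label{A2}
\mathcal A_0\leq-2\gamma+c\Big(|A-1|+\frac1K+\int_{Q\cap\{\vt<K\}}\vr\dx\Big)+\int_{\partial Q\cap\{\vt<K\}}(\ell+|m|)\dH.
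\end{equation}
We fix $K$ such that $c/K\leq\gamma/2$.

\emph{Step 3: large energies.} Since $\mathcal A_0\leq c$, inequality \eqref{A1} yields $\mathcal A\leq c-\frac12\cD$ in all cases. It yields $\mathcal A\leq-\gamma-\frac14\cD$ unless
\begin{equation}\label{hot}
\cD\leq c_1\quad\text{and}\quad U\leq c_1(\Lambda+E)^{2/3}
\end{equation}
with a suitable constant $c_1$. Suppose that \eqref{hot} holds and $E$ is large. From
\[
E\leq c\big(1+U+U^{3/5}\cD+\|\vt\|_4^4\big)
\]
we get $\|\vt\|_4^4\geq c^{-1}E$. For $v=\vt^{3/2}$, the Sobolev--Poincar\'e and trace inequalities give
\[
\|v-\langle v\rangle\|_6+\|v-\langle v\rangle\|_{L^2(\partial Q)}\leq c\cD^{1/2}\leq c.
\]
Hence $\langle v\rangle\geq c^{-1}E^{3/8}$, and Chebyshev's inequality shows that
\[
|Q\cap\{\vt<K\}|\leq cE^{-9/4},\qquad\mathcal H^2(\partial Q\cap\{\vt<K\})\leq cE^{-3/4}.
\]
In particular, $\int_{Q\cap\{\vt<K\}}\vr\dx\leq cE^{3/5-9/10}$. So both integrals in \eqref{A2}, as well as $|A-1|$, tend to zero as $E\to\infty$, uniformly under \eqref{hot}. We conclude from \eqref{A1} and \eqref{A2} that $\mathcal A\leq-\gamma-\frac12\cD$ once $E$ exceeds some constant $E_0$.
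\end{proof}

\subsection{Moments of the energy}
For a compact interval $I$ let
\[
Y(I)=\sup_IE+[\vN]_{C^{2/5}(I;W^{-1/3,2}(\R^3))}+[M]_{C^{2/5}(I)},
\]
where the brackets denote H\"older seminorms.

\begin{Proposition}\label{Pmom}
Assertion {\rm(b)} of Theorem \ref{T1} holds. Moreover, every martingale solution satisfies
\begin{equation}\label{Y}
\sup_{t\geq0}\E\big[\mathbf 1_{\{E(0)\leq\lambda\}}Y([t,t+1])^6\big]\leq c(\lambda)\qquad\text{for all }\lambda>0.
\end{equation}
\end{Proposition}

\begin{proof}
The drift in \eqref{drift} is too weak for Gronwall's lemma. We use a time-dependent test function instead, as is common in the theory of subgeometric ergodicity \cite{DFG}. For $0\leq t\leq T$, $v\geq1$ and $0<\ep\leq\frac12$ let
\[
\Psi(t,v)=e^{\ep\psi(t,v)},\qquad\psi(t,v)=2\sqrt v-\sqrt{v+\gamma(T-t)/2}.
\]
Then $\frac12v^{-1/2}\leq\psi_v\leq v^{-1/2}$, $\psi_t\leq\frac\gamma2\psi_v$ and $\psi_{vv}\leq0$. Hence $\Psi_v>0$, $\Psi_t\leq\frac\gamma2\Psi_v$ and $\Psi_{vv}\leq\ep v^{-1/2}\Psi_v$. In It\^o's formula for $\Psi(t,V(t))$ the contribution of $J$, including its jumps, is non-positive. For a sufficiently small $\ep$, independent of $T$, the remaining drift is at most
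\[
\Psi_v\Big(-\frac\gamma2-\frac14\cD+c\ep(1+\cD)+c\,\mathbf 1_{\{E\leq E_0\}}\Big)\leq c\,e^{-\ep\sqrt{\gamma(T-t)/2}}.
\]
The integral of the right-hand side over $(0,T)$ is bounded uniformly in $T$. Localisation and Fatou's lemma give
\[
\E\big[e^{\ep\sqrt{V(T)}}\,\big|\,\mf_0\big]\leq e^{2\ep\sqrt{V(0)}-\ep\sqrt{\gamma T/2}}+c,
\]
which implies \eqref{main}. For a stationary solution and $k,\lambda,t>0$ it follows that
\[
\E\big[k\wedge e^{\alpha\sqrt{E(0)}}\big]=\E\big[k\wedge e^{\alpha\sqrt{E(t)}}\big]\leq k\,\prst(E(0)>\lambda)+c\big(1+e^{\sqrt\lambda-\alpha\sqrt t}\big).
\]
Letting $t$, then $\lambda$, then $k$ tend to infinity completes the proof of (b).

On the event $\{E(0)\leq\lambda\}\in\mf_0$, all moments of $E(t)$ are bounded uniformly in $t$ by \eqref{main}. Proposition \ref{Plyap} gives
\[
\sup_{[t,t+1]}V\leq V(t)+c+\sup_{\tau\in[t,t+1]}\Big|\sum_k\int_t^\tau a_k\,\dd\beta_k\Big|,\qquad\sum_ka_k^2\leq cV.
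\]
The squared Hilbert--Schmidt norms of the integrands in \eqref{NM} are at most $cE^{6/5}$. Now \eqref{Y} follows from the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion.
\end{proof}

\section{Asymptotic compactness}\label{sec:lim}

In this section $(h_n)$ is either the sequence \eqref{hn} or the constant sequence $h_n=h$.

\subsection{The pathwise limit}
By a \emph{path} we mean a deterministic tuple $(\vr,\vt,\vu,\vN,M)$, with $\vr\geq0$ and $\vt>0$, which satisfies (a)--(e) of Definition \ref{def} on some time interval. Here $\vN$ and $M$ are continuous functions of time, $\vN$ is supported in $\Ov Q$, and \eqref{NM} is not required. We write $I_j=[j,j+1]$.

\begin{Proposition}\label{Ppath}
Let $t_n\to\infty$, and let $(\vr_n,\vt_n,\vu_n,\vN_n,M_n)$ be paths on $[-t_n,\infty)$ for the cooling laws $h_n$, with $\vN_n(0)=0$ and $M_n(0)=0$. Suppose that for some $R\geq1$
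\begin{equation}\label{temp}
Y_n(I_j)\leq K_j:=R(1+|j|)^{1/5}\quad\text{for all $n$ and all integers }j\geq-t_n.
\end{equation}
Then there are a subsequence and a path $(\vr,\vt,\vu,\vN,M)$ on $\R$ for the law $h$ such that, on every compact interval $I$,
\begin{gather*}
\vr_n\to\vr\text{ in }L^{5/3}(I\times Q),\quad\vt_n\to\vt\text{ in }L^4(I\times Q),\quad\vu_n\rightharpoonup\vu\text{ in }L^2(I;W^{1,2}_0(Q)),\\
(\vN_n,M_n)\to(\vN,M)\text{ in }C(I;W^{-1,2}(\R^3)\times\R).
\end{gather*}
Moreover, the integrands in \eqref{NM} converge in $L^2(I)$ as Hilbert--Schmidt operators with values in $W^{-1,2}(\R^3)$ and $\R$, respectively.
\end{Proposition}

\begin{proof}
Steps 3, 5 and 6 follow the scheme of \cite[Chapter 3]{FN}. We pass to subsequences without relabelling and denote weak limits by a bar. Except in Step 7, constants may depend on $I$ and $R$.

\emph{Step 1: energy and entropy bounds.} By \eqref{temp}, the sequences $\vr_n$, $\vt_n$, $\vr_n\vu_n$ and $\vr_ns(\vr_n,\vt_n)$ are bounded in $L^\infty(I;L^q(Q))$ with $q=\frac53,4,\frac54$ and $\frac43$, respectively. By \eqref{B1} and the trace inequality for $\vt_n^{3/2}$,
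\[
\int_{\partial Q}\frac{h_n^+}{\vt_n}\dH\leq\frac12\cD_n+c\big(1+\|\vt_n\|_3^3\big).
\]
Hence \eqref{dS} yields
\begin{equation}\label{diss}
\int_I\cD_n\dt+\int_I\int_{\partial Q}\frac{h_n^-}{\vt_n}\dH\dt\leq c.
\end{equation}
So $\vu_n\rightharpoonup\vu$ and $\vt_n\rightharpoonup\vt$ in $L^2(I;W^{1,2}(Q))$. The temperatures are bounded in $L^3(L^9)\cap L^\infty(L^4)\subset L^{17/3}(I\times Q)$. As $|\nabla\vt_n^{13/3}|\leq c\vt_n^{17/6}|\nabla\vt_n^{3/2}|$, their traces are bounded in $L^{13/3}(I\times\partial Q)$. The fluxes $\mathbb S_n$, $\mathbf q_n/\vt_n$, $\vr_ns(\vr_n,\vt_n)\vu_n$ and $\vr_n\vu_n\otimes\vu_n$ are bounded in $L^2(I;L^q(Q))$ with $q=\frac43,\frac87,\frac{12}{11}$ and $\frac{30}{29}$.

\emph{Step 2: the force and the pressure.} The convergence of $(\vN_n,M_n)$ follows from the Arzel\`a--Ascoli theorem. For $\chi\in C_c^\infty(\R)$, the sequence $\chi\vN_n$ is bounded in $W^{3/8,2}(\R;W^{-1/3,2}(\R^3))$, since $\frac38<\frac25$. Thus $\partial_t(\chi\vN_n)$ is bounded in
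\[
W^{-5/8,2}(\R;W^{-1/3,2}(\R^3))\subset W^{-23/24,2}(\R^4).
\]
It is supported in a fixed compact set, and hence precompact in $W^{-1,2}(\R^4)$. Therefore
\begin{equation}\label{force}
\partial_t\vN_n\to\partial_t\vN\quad\text{strongly in }W^{-1,2}(I\times Q).
\end{equation}

Let $T_k(z)=kT(z/k)$, where $T$ is smooth and concave, $T(z)=z$ on $[0,1]$, and $T$ is constant on $[3,\infty)$. The functions $b=(1+T_k)^{1/15}$ satisfy the hypothesis of Lemma \ref{Lbog} uniformly in $k$. We test \eqref{mom} with $\chi\mathcal B[b(\vr_n)]$, $\chi\geq0$, using the approximation from the proof of that lemma. By \eqref{phi} and \eqref{diss} these test functions are bounded in $W^{1,2}_0(\R\times Q)$, so \eqref{force} controls the force term. The other terms were estimated in the lemma. We obtain $\iint\chi p_M(\vr_n,\vt_n)b(\vr_n)\dx\dt\leq c$, and $k\to\infty$ gives
\begin{equation}\label{press}
\|\vr_n\|_{L^{26/15}(I\times Q)}\leq c.
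\end{equation}
In particular, the pressures and internal energies are bounded in $L^{26/25}(I\times Q)$.

By \eqref{ren}, \eqref{mom} and the Arzel\`a--Ascoli theorem, $\vr_n$, $\vr_n\vu_n$ and $b(\vr_n)$ converge in $C_w(I;L^q(Q))$ with $q=\frac53$, $q=\frac54$ and any $q<\infty$, respectively. Here $b$ is any bounded function admissible in \eqref{ren}. These exponents exceed $\frac65$, so the convergence is strong in $L^2(I;W^{1,2}(Q)^*)$. The weak limits of $\vr_n\vu_n$, $\vr_n\vu_n\otimes\vu_n$ and $T_k(\vr_n)\vu_n$ are therefore $\vr\vu$, $\vr\vu\otimes\vu$ and $\Ov{T_k(\vr)}\vu$.

\emph{Step 3: strong convergence of the temperature.} For smooth $\phi\geq0$ the functions $t\mapsto\int_Q\vr_ns(\vr_n,\vt_n)\phi\dx$ are uniformly bounded. By \eqref{ent} their derivatives are bounded below by a bounded sequence in $L^1(I)$, so they are bounded in $BV(I)$. Helly's theorem shows that $\vr_ns(\vr_n,\vt_n)(t)$ converges weakly in $L^{4/3}(Q)$ for a.e.\ $t$. The convergence is thus strong in $L^2(I;W^{1,2}(Q)^*)$, and
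\[
\int_I\int_Q\vr_ns(\vr_n,\vt_n)(\vt_n-\vt)\dx\dt\to0.
\]
Similarly, Step 2 gives $b(\vr_n)(\vt_n-\vt)\rightharpoonup0$ in $L^2(I\times Q)$ for all bounded admissible $b$. On compact subsets of $[0,\infty)^2$, the function $\vr S(\vr\vt^{-3/2})$ is a uniform limit of finite sums of products $b(\vr)g(\vt)$. The set where $\vr_n$ or $\vt$ is large contributes uniformly little, because $\vr_nS(\vr_n\vt^{-3/2})(\vt_n-\vt)$ is bounded in $L^{20/17}(I\times Q)$. Consequently,
\[
\int_I\int_Q\vr_ns(\vr_n,\vt)(\vt_n-\vt)\dx\dt\to0.
\]
We subtract the two relations and use monotonicity in the temperature to get $\iint(\vt_n^3-\vt^3)(\vt_n-\vt)\dx\dt\to0$. Hence $\vt_n\to\vt$ in $L^4(I\times Q)$. By interpolation the traces converge in $L^q(I\times\partial Q)$ for $q<\frac{13}3$. We may assume that both convergences also hold a.e.

\emph{Step 4: positivity of the temperature.} By \eqref{diss}, $\nabla\log(\vt+\ep)$ is bounded in $L^2(I\times Q)$ uniformly in $\ep>0$. Monotone convergence and Poincar\'e's inequality show that, for a.e.\ $t$, either $\log\vt(t)\in W^{1,2}(Q)$ or $\vt(t)\equiv0$. Let $I^0\subset I$ be the set of times of the second kind.

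The total entropies $\Sigma_n$ converge in $L^1(I)$ to some $\Ov\Sigma\in BV(I)$. Since $\vr s$ is continuous and vanishes at zero temperature, $\Ov\Sigma=0$ a.e.\ in $I^0$. The pointwise derivative of $\Ov\Sigma$ thus vanishes a.e.\ in $I^0$.

On the other hand, $g_n=\min\{1,-h_n/\vt_n\}$ is bounded below by $-\Ov h(1+\vt_n^3)$, which converges in $L^1(I\times\partial Q)$. By \eqref{dS} and Fatou's lemma,
\[
\partial_t\Ov\Sigma\geq\int_{\partial Q}\liminf_ng_n\dH
\]
in the sense of measures. We have $\vt_n\to0$ a.e.\ on $I^0\times\partial Q$. There $\liminf_ng_n\geq0$, and \eqref{B2} gives $\liminf_ng_n\geq\min\{1,\underline d\Theta_0\}>0$ on $I^0\times\Gamma$. So the pointwise derivative of $\Ov\Sigma$ is positive a.e.\ in $I^0$. It follows that $|I^0|=0$. Hence $\vt$ and its trace are positive a.e.

\emph{Step 5: the effective viscous flux.} The limit satisfies \eqref{mom} with pressure $\Ov{p_M}+\frac a3\vt^4$. On $\R^3$ put $\vv_n=\nabla\Delta^{-1}T_k(\vr_n)$, $\vv=\nabla\Delta^{-1}\Ov{T_k(\vr)}$ and $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$. By \eqref{ren},
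\[
\partial_t\vv_n=-\mathcal R[T_k(\vr_n)\vu_n]+\nabla\Delta^{-1}y_n,\qquad y_n=(T_k(\vr_n)-\vr_nT_k'(\vr_n))\Div\vu_n,
\]
and $y_n$ converges weakly in $L^2(I\times Q)$. Thus $\vv_n\to\vv$ uniformly on $I\times Q$ and weakly in $W^{1,2}(I\times Q)$.

Let $\zeta$ be smooth and compactly supported in the interior of $I\times Q$. We test the $n$-th momentum equation with $\zeta\vv_n$ and the limit equation with $\zeta\vv$, and compare. The force terms converge by \eqref{force}. The terms containing derivatives of $\zeta$ converge by the uniform convergence of $\vv_n$, and the term containing $y_n$ by the strong convergence of $\vr_n\vu_n$ from Step 2. The remaining inertial terms add up to
\[
\sum_{i,j}\int_I\int_Qu_n^j\Big(T_k(\vr_n)\mathcal R_{ij}[\zeta\vr_nu_n^i]-\zeta\vr_nu_n^i\,\mathcal R_{ij}[T_k(\vr_n)]\Big)\dx\dt.
\]
By \cite[Lemma 3.4]{FNP}, the map $(f,g)\mapsto f\mathcal R_{ij}g-g\mathcal R_{ij}f$ is sequentially weakly continuous from $L^{q_1}\times L^{q_2}$ to $L^q$ if $\frac1q=\frac1{q_1}+\frac1{q_2}<1$. We apply this at each time, with $q_2=\frac54$ and $q>\frac65$. The bracket then converges strongly in $L^2(I;W^{-1,2}(Q))$, so these terms also converge to their counterparts.

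Only the pressure and the stress are left. As $\nabla\vv_n$ is symmetric,
\[
\mathbb S_n:\nabla\vv_n=\Big(\frac43\mu+\eta\Big)(\vt_n)\,T_k(\vr_n)\Div\vu_n+2\mu(\vt_n)\Div\big((\vv_n\cdot\nabla)\vu_n-\vv_n\Div\vu_n\big).
\]
The last divergence equals $\nabla\vu_n:\nabla\vv_n-\Div\vu_n\Div\vv_n$. It is bounded in $L^{4/3}(I\times Q)$ and, by its divergence form, converges weakly to the same expression in $\vu,\vv$. Since $\mu(\vt_n)$ and $\eta(\vt_n)$ converge in $L^4$, and $\vt_n^4$ in $L^1$, we arrive at
\begin{equation}\label{flux}
\begin{gathered}
\Ov{p_MT_k(\vr)}-\Ov{p_M}\;\Ov{T_k(\vr)}=\Big(\frac43\mu(\vt)+\eta(\vt)\Big)X_k,\\
X_k:=\Ov{T_k(\vr)\Div\vu}-\Ov{T_k(\vr)}\Div\vu.
\end{gathered}
\end{equation}

\emph{Step 6: renormalisation.} By \eqref{thermo} we may replace $p_M(\vr_n,\vt_n)$ by $p_M(\vr_n,\vt)$ in \eqref{flux}. This function is the sum of $c^{-1}\vr_n^{5/3}$ and a non-decreasing function of $\vr_n$. The latter contributes a non-negative amount to the left-hand side, by Chebyshev's integral inequality for the Young measure of $(\vr_n)$. For the former we use $\Ov{\vr^{5/3}}\geq\vr^{5/3}$, $\Ov{T_k(\vr)}\leq T_k(\vr)$ and
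\[
(\vr_n^{5/3}-\vr^{5/3})(T_k(\vr_n)-T_k(\vr))\geq|T_k(\vr_n)-T_k(\vr)|^{8/3}.
\]
It follows that the weak limit of $|T_k(\vr_n)-T_k(\vr)|^{8/3}$ is at most $c(1+\vt)X_k$. In particular $X_k\geq0$. Let $o_k(I)=\limsup_n\|T_k(\vr_n)-T_k(\vr)\|_{L^{32/15}(I\times Q)}$. H\"older's inequality gives
\begin{equation}\label{osc}
o_k(I)^{8/3}\leq c\,\|1+\vt\|_{L^4(I\times Q)}\int_I\int_QX_k\dx\dt,
\end{equation}
where $c$ depends only on the constitutive relations. As $\frac{32}{15}>2$, the definition of $X_k$ and \eqref{diss} bound the last integral by $c(I,R)\,o_k(I)$. Hence $\sup_ko_k(I)<\infty$.

According to \cite[Lemma 3.8]{FN}, a weak limit of renormalised solutions is renormalised if the velocities converge weakly in $L^2(W^{1,2})$ and $\sup_k\limsup_n\|T_k(\vr_n)-T_k(\vr)\|_{L^q}<\infty$ for some $q>2$. So $(\vr,\vu)$ satisfies \eqref{ren}.

\emph{Step 7: strong convergence of the density.} By approximation, \eqref{ren} extends to $L_k(z)=z\int_1^zT_k(y)y^{-2}\,\dd y$ and gives
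\[
\frac{\dd}{\dd t}\int_QL_k(\vr)\dx=-\int_QT_k(\vr)\Div\vu\dx.
\]
The same holds for $(\vr_n,\vu_n)$. We subtract these identities and let first $n\to\infty$ and then $k\to\infty$. Here $L_k(\vr_n)\to\vr_n\log\vr_n$ in $L^1(Q)$ uniformly in $n$ and $t\in I$. Also, $T_k(\vr)-\Ov{T_k(\vr)}$ tends to zero in $L^1(I\times Q)$ and is bounded in $L^{32/15}(I\times Q)$, so it tends to zero in $L^2(I\times Q)$. We find that
\[
\delta(t)=\lim_n\int_Q(\vr_n\log\vr_n-\vr\log\vr)(t)\dx\geq0
\]
satisfies
\begin{equation}\label{delta}
\delta(\tau_1)-\delta(\tau_2)=\lim_k\int_{\tau_1}^{\tau_2}\int_QX_k\dx\dt\geq0\qquad\text{for all }\tau_1<\tau_2.
\end{equation}

Let $\xi_j=\limsup_n\|\vr_n-\vr\|_{L^1(I_j\times Q)}$. In the rest of this step $c$ is independent of $j$. We have $\xi_j\leq c\liminf_ko_k(I_j)$, so \eqref{temp}, \eqref{osc} and \eqref{delta} give
\[
\xi_j^{8/3}\leq cK_j^{1/4}\big(\delta(j)-\delta(j+1)\big).
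\]
From $|y\log y-z\log z|\leq c|y-z|^{1/2}(1+y+z)^{5/6}$ we obtain $\delta(j+1)\leq\int_{I_j}\delta\dt\leq cK_j^{1/2}\xi_j^{1/2}$. Altogether,
\[
\delta(j+1)^{16/3}\leq cK_j^3\big(\delta(j)-\delta(j+1)\big),\qquad j\in\mathbb Z.
\]
We sum over $-2l\leq j<-l$, where $l\in\mathbb N$. As $\delta$ is non-increasing and $\delta(j)\leq cK_j$,
\[
l\,\delta(-l)^{16/3}\leq cK_{-2l}^3\,\delta(-2l)\leq cR^4l^{4/5}.
\]
Thus $\delta(-l)\to0$ as $l\to\infty$, and monotonicity forces $\delta\equiv0$. Hence all $\xi_j$ vanish. By \eqref{press}, $\vr_n\to\vr$ in $L^{5/3}(I\times Q)$.

\emph{Step 8: conclusion.} The pressure, internal energy and entropy now converge in $L^1(I\times Q)$, so \eqref{mom} holds. The sequence $\sqrt{\vr_n}\vu_n$ converges weakly to $\sqrt\vr\vu$ in $L^2(I\times Q)$, and the norms converge by Step 2. Hence $\vu_n\to\vu$ in measure on $\{\vr>0\}$. By \eqref{noise} and Vitali's theorem, $\vr\mathbf F_k$ and $\vr|\mathbf F_k|^2$ converge along the sequence in $L^2(I;L^{6/5}(Q))$, and $\vr\mathbf F_k\cdot\vu$ converges in $L^2(I;L^1(Q))$. As $\sum_kf_k^2<\infty$, this gives the convergence of $\Pi_n$ and of the integrands in \eqref{NM}.

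On the boundary, $h_n(x,\vt_n)\to h(x,\vt)$ a.e.\ by Step 4. The sequences $h_n^+$ and $h_n^+/\vt_n$ are uniformly integrable by \eqref{B1} and Step 1. So is $h_n^-$, by \eqref{diss} and the bound $h_n^-\leq\ell_r+rh_n^-/\vt_n$, valid for every $r>0$. We can therefore pass to the limit in \eqref{en}.

In \eqref{ent} the term $h_n^-/\vt_n$ has the sign required for Fatou's lemma. The flux $\vr_ns(\vr_n,\vt_n)\vu_n$ converges weakly to $\vr s\vu$ by Step 3. By Step 4 and Egorov's theorem, outside a set of arbitrarily small measure $\vt_n$ converges uniformly and eventually stays in a compact subset of $(0,\infty)$. Together with Step 1 this identifies the weak limit of $\mathbf q_n/\vt_n$. Since $\sigma$ is a non-negative quadratic form in $(\nabla\vu,\nabla\vt)$, it also shows that $\iint\sigma\psi\dx\dt$ is lower semicontinuous along the sequence. This proves \eqref{ent} and the integrability required in Definition \ref{def}(a).
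\end{proof}

\subsection{The limit in law}

\begin{Proposition}\label{Plaw}
Let $z_n$ be martingale solutions for the cooling laws $h_n$ such that the initial energies $E_n(0)$ are tight, and let $t_n\to\infty$. Then a subsequence of $\mathcal L(\cS_{t_n}z_n)$ converges narrowly on $\mathcal T$ to the law of a martingale solution for $h$.
\end{Proposition}

\begin{proof}
We move the time $t_n$ to the origin and normalise $W_n,\vN_n,M_n$ to vanish there. Almost every realisation is then a path on $[-t_n,\infty)$. Let
\[
R_n=1+\sup_{j\in\mathbb Z,\ j\geq-t_n}(1+|j|)^{-1/5}Y_n(I_j).
\]
By \eqref{Y} and Chebyshev's inequality,
\[
\prst(R_n>1+R)\leq\prst(E_n(-t_n)>\lambda)+c(\lambda)R^{-6}\sum_{j\in\mathbb Z}(1+|j|)^{-6/5}.
\]
Hence $(R_n)$ is tight.

Consider $\Xi_n=(\vr_n,\vt_n,\vu_n,W_n,\vN_n,M_n,R_n)$, restricted to $t\geq0$. We give the first three components the topology of $W^{-1,2}((0,T)\times Q)$ for all $T$. The next three carry that of locally uniform convergence in $\mathfrak U_0\times W^{-1,2}(\R^3)\times\R$. By \eqref{diss}, a bound on $R_n$ confines $\vr_n,\vt_n,\vu_n,\vN_n,M_n$ to a compact set. So $(\Xi_n)$ is tight in a Polish space, and a subsequence converges in law.

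We use Dudley's form of the Skorokhod theorem \cite[Theorem 1.10.4 and Addendum 1.10.5]{VW}. It provides a probability space $\tilde\Omega$ and measure preserving maps $\phi_n:\tilde\Omega\to\Omega_n$ such that $\Xi_n\circ\phi_n$ converges a.s.\ to some $(\vr,\vt,\vu,W,\vN,M,R)$. We pull back the solutions and their filtrations by $\phi_n$. They remain martingale solutions, and now $\sup_nR_n<\infty$ a.s.

Thus, for almost every point of $\tilde\Omega$, Proposition \ref{Ppath} applies to every subsequence. The limit on $[0,\infty)$ is already identified, so there the convergences of that proposition hold for the whole sequence. In particular, we have a.s.\ convergence in $\mathcal T$, and $(\vr,\vt,\vu,\vN,M)$ is a.s.\ a path for $h$.

It remains to verify \eqref{NM}. The increments of $W_n$ after time $t$ are independent of the restriction of $[\vr_n,\vt_n,\vu_n,W_n]$ to $[0,t]$, and this passes to the limit. So $W$ is a cylindrical Wiener process for the augmented filtration generated by $[\vr,\vt,\vu,W]$. The adapted fields $\vr,\vt,\vu$ have progressively measurable representatives, obtained as limits of their backward time averages. By \cite[Lemma 2.1]{DGT}, stochastic integrals converge in probability in $L^2(0,T)$ if the Wiener processes converge in probability in $C([0,T];\mathfrak U_0)$ and the integrands converge in probability in $L^2(0,T)$ with the Hilbert--Schmidt norm. The last assertion of Proposition \ref{Ppath} therefore gives \eqref{NM}.
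\end{proof}

\section{Stationary solutions}\label{sec:stat}

\subsection{Proof of Theorem \ref{T1}}
Assertion (b) was proved in Proposition \ref{Pmom}. For the other two we argue on the trajectory space, following \cite{IN,BFH2}.

\emph{Existence and compactness.} Theorem A provides stationary solutions $z_n$ for the laws \eqref{hn}. By Proposition \ref{Pmom}, $\E\,e^{\alpha\sqrt{E_n(0)}}\leq c$ uniformly in $n$. Proposition \ref{Plaw} with $t_n=n$ shows that a subsequence of $\mathcal L(z_n)=\mathcal L(\cS_nz_n)$ converges to the law of a martingale solution for $h$. This law is shift invariant because the shifts are continuous. The same argument with $h_n=h$ shows that the set of stationary laws is compact. It is convex, since one may choose between two solutions by an independent $\mf_0$-measurable coin toss.

\emph{Ergodicity.} Extreme points exist by the Krein--Milman theorem. Let $z$ be a stationary solution, equipped with its own augmented filtration, and let $B$ be shift invariant with $0<\prst(z\in B)<1$. Take $0\leq t_1<t_2$ and $H=H_1H_2$, where $H_1$ is a bounded measurable function of $z|_{[0,t_1]}$, and $H_2$ is a bounded measurable function of $W(t_2)-W(t_1)$ with mean zero. Then $\E[H(\cS_\tau z)|\mf_\tau]=0$. By stationarity and the invariance of $B$,
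\[
\E[\mathbf 1_B(z)H(z)]=\E[\mathbf 1_B(z)H(\cS_\tau z)]=\E\big[\big(\mathbf 1_B(z)-\E[\mathbf 1_B(z)|\mf_\tau]\big)H(\cS_\tau z)\big].
\]
The right-hand side tends to zero as $\tau\to\infty$ by martingale convergence. So $W$ is still a Wiener process for this filtration under $\prst(\,\cdot\,|z\in B)$. Stochastic integrals are unchanged by an absolutely continuous change of measure. Hence $z$ is a stationary solution under the conditional measure, and likewise for the complement of $B$. Thus $\mathcal L(z)$ is not extreme. This proves (a).

\emph{Time averages.} The first claim in (c) is Proposition \ref{Plaw} with $z_n=z$. For the second let $\nu_n=T_n^{-1}\int_0^{T_n}\mathcal L(\cS_tz)\dt$. On an extension of the probability space take independent random times $\tau_n$, uniformly distributed in $[0,T_n]$, and include them in $\mf_0$. Then $z_n=\cS_{\tau_n}z$ is a martingale solution with law $\nu_n$. By \eqref{main} the family $\{E(t)\}_{t\geq0}$ is tight, and hence so is $(E_n(0))$. Moreover, the total variation distance between $\mathcal L(\cS_tz_n)$ and $\nu_n$ is at most $2t/T_n$. Proposition \ref{Plaw} with $t_n=\sqrt{T_n}$ now shows that a subsequence of $(\nu_n)$ converges to the law of a martingale solution. The same bound with $t$ fixed shows that the limit is shift invariant.\qed

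\subsection{Proof of Theorem \ref{T2}}
Suppose that $\mathcal C\leq\frac{M_0}2\inf|\F|^2$ and that a stationary solution exists. Since $\mathcal C$ is finite and $\mathcal H^2(\Gamma)>0$,
\begin{equation}\label{pos}
\Pi-\int_{\partial Q}h\dH>\Pi-\mathcal C\geq0\quad\text{a.e.\ in }\Omega\times(0,\infty).
\end{equation}
No moments of $E$ are known here, so we apply It\^o's formula to \eqref{en} and the bounded function $\Phi_K(E)=KE/(K+E)$. The quadratic variation of $M$ has density at most $cE$, and $\Phi_K'(E)^2E$ is bounded. The stochastic integral therefore has mean zero. By stationarity,
\[
\E\int_0^1\frac{K^2}{(K+E)^2}\Big(\Pi-\int_{\partial Q}h\dH\Big)\dt\leq c\,\E\int_0^1\frac{K^2E}{(K+E)^3}\dt.
\]
As $K\to\infty$, the right-hand side tends to zero by dominated convergence. By \eqref{pos}, the left-hand side is positive and increasing in $K$. This is a contradiction. For constant intensity we have $\mathcal P=\frac{M_0}2|\F|^2$, and the stated equivalence follows together with Theorem \ref{T1}.\qed

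\end{document}
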